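# Sieve estimation of bundled parameters under zero information, with application to the minimax rates in the mixed proportional hazards model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the mixed proportional hazards model, the regression parameter lies in the argument of an unknown Laplace transform and its information matrix is singular. When both the baseline hazard and the frailty distribution are unspecified, the fastest rate available so far is arbitrarily close to, but slower than, $n^{-2/5}$. We determine the minimax rate up to a constant factor. It is $n^{-a/(2a+1)}$ when the frailty has $1+a$ moments, $n^{-1/2}\log n$ when it has exponential tails, and $(\log n/n)^{1/2}$ when it is bounded. With a finite follow-up period, the last rate becomes $n^{-1/2}\log n/\log\log n$. All tails of order $\exp(-v^\kappa)$ are covered. The rates are attained by a sieve least squares estimator that needs neither a smooth baseline nor a continuous covariate, and that yields uniformly valid confidence sets. The lower bounds come from approximating the least favorable direction by finitely supported frailty distributions.

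## 1. Introduction

The infinite-dimensional parameter of a semiparametric model is called *bundled* with the Euclidean parameter when the latter enters its argument [14]. Ding and Nan [4] developed a sieve theory for such models. They differentiate the criterion through the argument of the unknown function, find a least favorable direction, and approximate that direction from within the sieve. Their theorem assumes positive information, so the error of this approximation is only a remainder.

In this article we study a bundled model whose information is zero. The squared approximation error then takes the place of the information and determines the rate of convergence. Sieve variances for irregular parameters are familiar from [3]. Our aim is to match them with a lower bound.

Let $T$ be a duration, $X\in\mathbb R^d$ a covariate, and $V>0$ an unobserved frailty independent of $X$. The mixed proportional hazards model [19] states that
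$$
\Pr(T>t\mid X,V)=\exp\{-V\Lambda_0(t)e^{X'\beta_0}\}. \tag{1.1}
$$
The cumulative baseline hazard $\Lambda_0$ and the law of $V$ are both unknown. This is the standard model for separating duration dependence from unobserved heterogeneity. Elbers and Ridder [5] proved that it is identified when $V$ has a finite mean, which we normalize to one.

Estimation is best understood for parametric baselines, beginning with the consistency theorem of Heckman and Singer [9]. For the Weibull baseline, Hahn [7] showed that the information is singular, and Honoré [10] obtained rates close to $n^{-1/3}$. Ishwaran [15, 16] related the attainable rates in that model to the tail constraint on $V$. In particular, the lower bound $n^{-a/(2a+1)}$ under $1+a$ moments is due to him. For an unspecified baseline, Horowitz [12] obtained rates arbitrarily close to $n^{-2/5}$, assuming three moments, a continuous covariate and smoothness conditions. Root-$n$ theory uses further structure, such as a parametric frailty family [18], a suitable parametric baseline [22], or time-varying covariates [8].

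To our knowledge, the minimax rate in (1.1) has not been determined under any tail condition. We show that it is the following quantity $r_n$.

| Frailty | Complete data | Censored data |
|---|---|---|
| $1+a$ moments, $a>0$ | $n^{-a/(2a+1)}$ | $n^{-a/(2a+1)}$ |
| tail $\exp(-v^\kappa)$, $0<\kappa\le1$ | $\{(\log n)^{1+1/\kappa}/n\}^{1/2}$ | $\{(\log n)^{1+1/\kappa}/n\}^{1/2}$ |
| tail $\exp(-v^\kappa)$, $1<\kappa\le\infty$ | $\{(\log n)^{1+1/\kappa}/n\}^{1/2}$ | $n^{-1/2}\log n/\log\log n$ |

*Table 1. The minimax rate $r_n$ for $\beta_0$. The value $\kappa=\infty$ stands for bounded frailty.*

To see the role of bundling, let $L_0(z)=Ee^{-zV}$, so that
$$
\Pr(T>t\mid X)=L_0(z),\qquad z=\Lambda_0(t)e^{X'\beta_0}.
$$
Differentiate along the path $\beta=(1+s)\beta_0$, $\Lambda=\Lambda_0^{1+s}$. The chain rule gives $h^*(z)=z\log z\,L_0'(z)$. This is a function of $z$ alone, so a perturbation of $L_0$ can cancel it. The underlying invariance is that of Ridder [21]. However, $h^*$ has infinite slope at zero, and frailties with finite mean can only approximate it. Each entry of Table 1 has the form $(nI_n)^{-1/2}$, where $I_n$ is the order of the squared error of this approximation.

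## 2. A sieve M-theorem for vanishing information

This section concerns any duration model whose hazards are proportional at the origin. Let $T$ have a continuous distribution function $F_T$, and let $C\le\infty$ be a censoring time independent of $(T,X)$. We observe $n$ independent copies of $(T\wedge C,1\{T\le C\},X)$, with empirical measure $\mathbb P_n$.

The underlying law may change with $n$, so the conclusions are uniform whenever the assumptions are. The symbols $\lesssim$ and $\asymp$ hide constants that depend on neither $n$ nor this law. The letter $c$ denotes such a constant, whose value may change.

Put $W=F_T(T)$ and
$$
m(w)=E(X\mid W=w),\qquad \mu(\beta)=\frac{EXe^{X'\beta}}{Ee^{X'\beta}},\qquad 
\mu_n(\beta)=\frac{\mathbb P_nXe^{X'\beta}}{\mathbb P_ne^{X'\beta}}.
$$
Let $\Sigma=\dot\mu(\beta_0)$ be the Jacobian of $\mu$ at $\beta_0$. Let $\hat F_n$ be the Kaplan–Meier estimator of $F_T$, and let $i(w)$ be the subject at whose failure $\hat F_n$ first reaches or exceeds $w$.

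A *clock* is a concave, continuously differentiable function $\tilde F:[0,\tau]\to[0,1]$ with $\tilde F(0)=0$ and derivative $\tilde f>0$. For a fixed integer $N\ge1$, put $b=\{\tilde f/\tilde f(0)\}^N$. Given a degree $k\ge0$ and a constant $c_0$, let $(\hat\beta_n,\hat\gamma_n)$ minimize
$$
\int_0^\tau\Big|b(z)X_{i(\tilde F(z))}-\mu_n(\beta)-\sum_{j=1}^k\gamma_jz^j\Big|^2dz \tag{2.1}
$$
over $|\beta|\le2c_0$ and $\gamma_j\in\mathbb R^d$. If $\hat F_n$ does not reach $\tilde F(\tau)$, put $\hat\beta_n=0$. The quantities $\tau$, $k$ and $\tilde F$ may depend on $n$.

In terms of the Legendre and Jacobi polynomials, define
$$
K(z)=\frac1\tau\sum_{j=0}^k(2j+1)P_j(1-2z/\tau)=\frac{k+1}\tau P_k^{(1,0)}(1-2z/\tau),\qquad I_n=\frac{\tau}{(k+1)^2}.
$$
Then $\int_0^\tau Kq=q(0)$ for every polynomial $q$ of degree at most $k$. Also,
$$
\int_0^\tau K^2=\sup_{[0,\tau]}|K|=K(0)=I_n^{-1},\qquad \int_0^\tau|K|\le k+1,\qquad \int_u^\tau K^2\lesssim(uI_n)^{-1/2}. \tag{2.2}
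$$
The last bound, for $0<u\le\tau$, follows from $|P_k^{(1,0)}(1-2x)|\lesssim(k+1)^{-1/2}x^{-3/4}(1-x)^{-1/4}$ [23, Theorem 7.32.2].

The number $I_n$ is the squared $L_2[0,\tau]$ distance from the constant $1$ to the span of $z,\dots,z^k$. It is the information left by the sieve. Indeed, minimizing (2.1) over $\gamma$ leaves $I_n|\hat m-\mu_n(\beta)|^2$ plus a term free of $\beta$, where
$$
\hat m=\sum_ia_iX_i,\qquad a_i=\int_0^\tau K(z)b(z)1\{i(\tilde F(z))=i\}\,dz.
$$
Write $s_n^2=\sum_ia_i^2$. We make the following assumptions.

**(A1)** (Proportionality at the origin) We have $|X|\le c_0$, $|\beta_0|\le c_0$, and the eigenvalues of $\operatorname{Var}X$ are at least $1/c_0$. Moreover, $m(0)=\mu(\beta_0)$, and $\operatorname{Var}(X\mid W=w)-\Sigma\to0$ as $w\downarrow0$, uniformly in $n$.

**(A2)** (Clock) $\tilde F$ is nonrandom and $\tilde f\asymp1$ on $[0,\tau\wedge1]$.

**(A3)** (Sieve approximation) Some $\mathbb R^d$-valued polynomial $q$ of degree at most $k$ satisfies $\sup_{[0,\tau]}|b\,(m\circ\tilde F)-q|\lesssim e_n$.

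**(A4)** (Stability of the ranks) With probability tending to one, $\hat F_n$ reaches $\tilde F(\tau)$ by jumps of size at most $c/n$. Uniformly in $0<z\le\tau$, with $w=\tilde F(z)$,
$$
W_{i(w)}-w=o_p(1),\qquad b(z)|m(W_{i(w)})-m(w)|=O_p\big(e_n+\{\tilde f(z)/n\}^{1/2}\big).
$$

**(A5)** (Vanishing information) $I_n\to0$, $nI_n\to\infty$ and $(k+1)e_n\to0$.

Assumption (A5) contrasts with the positive information condition of [4]. The bundled structure of a particular model enters through (A3).

**Theorem 2.1.** *Under (A1)–(A5), $s_n^2\asymp(nI_n)^{-1}$ with probability tending to one, and*
$$
\hat\beta_n-\beta_0=s_n\Sigma^{-1/2}\xi_n+O_p\{(k+1)e_n\},
$$
*where $\xi_n$ converges in distribution to a standard normal vector.*

*Proof.* Let $J_i=\{z\in(0,\tau]:i(\tilde F(z))=i\}$. On the event in (A4), $\int_{J_i}\tilde f\le c/n$. Since $b\lesssim\tilde f\lesssim1$, the Cauchy–Schwarz inequality and (2.2) give
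$$
a_i^2\lesssim n^{-1}\int_{J_i}K^2,\qquad |a_i|\lesssim(nI_n)^{-1}. \tag{2.3}
$$
Thus $s_n^2\lesssim(nI_n)^{-1}$.

Markov's inequality for polynomials gives $|K'|\le2I_n^{-2}$, so $K\ge1/(2I_n)$ on $[0,I_n/4]$. Kaplan–Meier jumps are never smaller than $1/n$. By (A2), the interval $[0,I_n/4]$ therefore contains at least a multiple of $nI_n$ sets $J_i$ of length $\asymp1/n$. Each has $a_i\gtrsim(nI_n)^{-1}$. Hence $s_n^2\gtrsim(nI_n)^{-1}$ and $\max_i|a_i|/s_n\to0$.

Now decompose
$$
\begin{aligned}
\hat m-m(0)={}&\sum_ia_i\{X_i-m(W_i)\}+\int_0^\tau Kb\,\{m(W_{i(\tilde F)})-m(\tilde F)\}\\
&+\Big\{\int_0^\tau Kb\,m(\tilde F)-m(0)\Big\}.
\end{aligned}
$$
The third term is $O\{(k+1)e_n\}$ by (A3), the reproducing property of $K$, and $b(0)=1$.

For the second term, split $[0,\tau]$ at $u=\tau\wedge I_n^{1/2}$. We have $\int_u^\tau K^2\lesssim I_n^{-3/4}$, $\int_0^u\tilde f\lesssim u$ and $\int_0^\tau\tilde f\le1$. Therefore
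$$
\int_0^\tau|K|\tilde f^{1/2}\lesssim I_n^{-1/4}+I_n^{-3/8}=o(I_n^{-1/2}).
$$
By (A4), the second term is $o_p(s_n)+O_p\{(k+1)e_n\}$.

Conditionally on all $(T_i,C_i)$, the first term is a sum of independent, centered, bounded vectors. By (2.3), the subjects with $J_i\subset(u,\tau]$ contribute $o(s_n^2)$ to its variance. The other subjects with $a_i\ne0$ have $W_i=o_p(1)$ uniformly. By (A1), the conditional covariance is $s_n^2\{\Sigma+o_p(1)\}$, and Lindeberg's theorem applies.

Finally, $\mu_n(\beta_0)-m(0)=O_p(n^{-1/2})=o_p(s_n)$. The matrix $\dot\mu_n(\beta)$ is a sample covariance with weights of order $1/n$. With probability tending to one, its eigenvalues are bounded below on $|\beta|\le2c_0$, and then
$$
|\hat\beta_n-\beta_0|\lesssim|\mu_n(\hat\beta_n)-\mu_n(\beta_0)|\le2|\hat m-\mu_n(\beta_0)|=o_p(1).
$$
Thus $\hat\beta_n$ is an interior minimizer and solves $\mu_n(\hat\beta_n)=\hat m$. The expansion $\hat m-\mu_n(\beta_0)=\{\Sigma+o_p(1)\}(\hat\beta_n-\beta_0)$ completes the proof. ∎

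## 3. Back to the mixed proportional hazards model: The sieve estimator

Fix $M>1$. Among laws on $(0,\infty)$ with mean one, consider the classes
$$
\mathcal M_a=\{EV^{1+a}\le M\},\qquad \mathcal E_\kappa=\{(EV^j)^{1/j}\le Mj^{1/\kappa}\text{ for }j=1,2,\dots\},
$$
where $a>0$ and $0<\kappa\le\infty$. The second condition is the moment form of a tail bound $2\exp\{-(v/c)^\kappa\}$. For $\kappa=\infty$ it means $V\le M$.

Put $U=Ve^{X'\beta_0}$ and
$$
F(z)=1-Ee^{-zU},\qquad f(z)=E(Ue^{-zU}),\qquad A(z)=E(XUe^{-zU}).
$$
Given $(X,V)$, the variable $\Lambda_0(T)$ is exponential with rate $U$. Hence $W=F\{\Lambda_0(T)\}$, and Bayes' formula gives
$$
m=(A/f)\circ F^{-1},\qquad m(0)=\mu(\beta_0). \tag{3.1}
$$
For the Cox model, this description of the covariate given the failure time is well known; see [24].

We choose the sieve as follows. Here $\varepsilon>0$ is a sufficiently small constant, depending only on the constants that define the model.

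| Class | $k$ | $\tau$ | Clock |
|---|---|---|---|
| $\mathcal M_a$ | $\lceil a\rceil-1$ | $n^{-1/(2a+1)}$ | $\tilde F(z)=z$ |
| $\mathcal E_\kappa$, $\kappa\le1$ | $\lceil\log n\rceil$ | $\varepsilon k^{1-1/\kappa}$ | $\tilde F(z)=z$ |
| $\mathcal E_\kappa$, $\kappa>1$, complete | $\lceil\log n\rceil$ | $\varepsilon k^{1-1/\kappa}$ | estimated |
| $\mathcal E_\kappa$, $\kappa>1$, censored | $\big\lceil\frac{2\log n}{(1-1/\kappa)\log\log n}\big\rceil$ | $\varepsilon$ | estimated |

In every row, $(nI_n)^{-1/2}\asymp r_n$.

For $\kappa>1$, the functions $A$ and $f$ are entire, but division and inversion in (3.1) can destroy this property. We therefore place the sieve on an estimate of the scale $\Lambda_0(t)$, and use the weight $b$ to cancel the denominators produced by the chain rule. Split the sample into three parts of nearly equal size.

*Step 1.* From the first part, compute the estimator $\bar\beta$ prescribed for $\kappa=1$.

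*Step 2.* In the second part, group the indices $X_i'\bar\beta$ into bins of length $n^{-1/4}$. Among the bins holding at least $n^{1/2}$ subjects, take the leftmost and the rightmost. Denote their left endpoints by $\eta_0,\eta_1$ and their Kaplan–Meier survival curves by $\hat S_0,\hat S_1$. Put $\theta=e^{\eta_1-\eta_0}$.

Fix a sequence that is dense, in supremum norm, in the set of Laplace transforms of $\mathcal E_\kappa$. Let $\tilde L$ be its first member such that, for each $t\in\mathcal T$, some $y\ge0$ satisfies
$$
|\hat S_0(t)-\tilde L(y)|\vee|\hat S_1(t)-\tilde L(\theta y)|\le n^{-1/5}. \tag{3.2}
$$
Here $\mathcal T=[0,\infty)$ for complete data. For censored data, $\mathcal T=\{t:\hat S_0(t)\ge1-\varepsilon_1\}$ with a small constant $\varepsilon_1$. Averaging over the second part, set
$$
\tilde F(z)=1-\mathbb P_n\tilde L(ze^{X'\bar\beta}).
$$

*Step 3.* Minimize (2.1) on the third part, with this clock and $N=153$.

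If a step cannot be carried out, put $\hat\beta_n=0$. The numerical exponents have not been optimized.

## 4. Asymptotic results

Fix $c_0>1$ and one of the frailty classes. Let $\mathcal P$ consist of the laws that satisfy (1.1) and the following conditions.

**(C.1)** $|X|\le c_0$, the eigenvalues of $\operatorname{Var}X$ are at least $1/c_0$, and $1/c_0\le|\beta_0|\le c_0$.

**(C.2)** $\Lambda_0$ is a continuous nondecreasing map of $[0,\infty)$ onto itself.

**(C.3)** The law of $V$ belongs to the chosen class.

**(C.4)** For complete data, $C=\infty$. For censored data, $C$ is independent of $(T,X)$ and $\Pr\{\Lambda_0(C)\ge1/c_0\}\ge1/c_0$.

Condition (C.1) allows a single binary covariate. A nonzero covariate effect is needed already for identification of the model [5]. Condition (C.2) does not require the baseline hazard to have a density. Condition (C.4) allows both random dropout and a fixed end of follow-up.

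**Theorem 4.1.** *The estimator of Section 3 satisfies*
$$
\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{\mathcal P}\Pr(|\hat\beta_n-\beta_0|>xr_n)=0.
$$

The next theorem gives confidence sets. For the classes $\mathcal E_\kappa$, their diameter is of order $r_n$.

**Theorem 4.2.** *For $\mathcal E_\kappa$, use the sieve of Section 3. For $\mathcal M_a$, take instead $\tau=o(n^{-1/(2a+1)})$ with $n\tau\to\infty$. Along every sequence of laws in $\mathcal P$,*
$$
s_n^{-1}\dot\mu_n(\hat\beta_n)^{1/2}(\hat\beta_n-\beta_0)
$$
*converges in distribution to a standard normal vector.*

**Theorem 4.3.** *Fix any law of $X$ allowed by (C.1). There is $x_0>0$ such that*
$$
\liminf_{n\to\infty}\ \inf_{\check\beta_n}\ \sup_{\mathcal P}\Pr(|\check\beta_n-\beta_0|\ge x_0r_n)\ge\frac14,
$$
*where the infimum is over all estimators. This remains true when the supremum is restricted to the given law of $X$, to Weibull baselines, and, for censored data, to $C\equiv1$.*

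Thus Table 1 also gives the minimax rates in the Weibull model. Leaving the baseline unspecified costs at most a constant factor.

**Remark.** The two laws in the proof of Theorem 4.3 give the same lower bound for $\log\{\Lambda_0(t)/\Lambda_0(t')\}$, for fixed positive $t\ne t'$. This quantity divided by $|\beta_0|$ is the normalized transformation in a linear transformation model. Under the additional design and smoothness conditions of [2] or [11], the latter has a root-$n$ estimator. Multiplying that estimator by $|\hat\beta_n|$ gives the rate $r_n$ for duration dependence as well.

## 5. Examples

### 5.1. Common frailty distributions

Every gamma or inverse Gaussian law with mean one belongs to $\mathcal E_1$ for some $M$. The rate is then $n^{-1/2}\log n$, although the estimator makes no use of the parametric family. Discrete laws on $(0,M]$, with any number of atoms, belong to $\mathcal E_\infty$. A lognormal law has all moments, so every rate $n^{-1/2+\zeta}$ with $\zeta>0$ is available.

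### 5.2. Two samples

Let $X\in\{0,1\}$ and let the data be complete. With probability tending to one,
$$
\hat\beta_n=\operatorname{logit}\hat m-\operatorname{logit}\mathbb P_nX.
$$
For $a\le1$, $\hat m$ is the mean covariate among the earliest fraction $\tau$ of failures. For $a=2$, the moment condition of [12], these failures receive the weight $K(z)=(4-6z/\tau)/\tau$, with $\tau=n^{-1/5}$. The rate is then exactly $n^{-2/5}$.

## 6. Discussion

Singular information does not by itself say how difficult a problem is. In model (1.1), the loss relative to the root-$n$ rate is polynomial under a finite number of moments and logarithmic under exponential-type tails. It persists even for bounded frailties. For tails lighter than exponential, late failures improve the order of the error, although $\beta_0$ is identified at time zero.

Our estimator uses knowledge of the frailty class, and we have not studied adaptation to it. Censoring that depends on the covariates is not covered. We have not examined finite-sample performance, and the construction for $\kappa>1$ is intended only to establish the rate.

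## 7. Proofs of Theorems 4.1–4.3

The estimator is almost surely unchanged when $(T,C)$ is replaced by $(\Lambda_0(T),\Lambda_0(C))$. For the upper bounds we may therefore take $\Lambda_0(t)=t$, so that $F_T=F$.

In every class, $U$ is uniformly integrable and $EU\asymp1$. Hence $E(U1\{U\le c\})\gtrsim1$ for a large $c$, and
$$
e^{-cz}\lesssim f(z)\lesssim1. \tag{7.1}
$$
In particular, $F(1/c_0)\ge w_0$ for a constant $w_0>0$. In $\mathcal E_\kappa$, differentiation under the expectation shows that $g=F$ and $g=A$ satisfy
$$
\sup_{z\ge0}|g^{(j)}(z)|\le c^{j+1}(j!)^{1/\kappa},\qquad j\ge0. \tag{7.2}
$$
The estimated clock also satisfies (7.2), and its derivative satisfies (7.1). Up to the value of $c$, property (7.2) is preserved by differentiation and, through Leibniz's formula, by products.

### 7.1. Technical lemmas

**Lemma 7.1.** *Let $T$ have any continuous distribution function $F$, and let $C$ be independent of $T$. If $\Pr(T\wedge C\ge t)\gtrsim1$, then*
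$$
\sup_{[0,t]}|\hat F_n-F|=O_p\big(\{F(t)/n\}^{1/2}\big),
$$
*and, with probability tending to one, the jumps of $\hat F_n$ on $[0,t]$ are at most $c/n$. Consequently, in our model, if $h\le w_0/2$ and $nh\to\infty$, then $\hat F_n$ reaches $h$ by such jumps with probability tending to one, and*
$$
\sup_{0<w\le h}|W_{i(w)}-w|=O_p\{(h/n)^{1/2}\}.
$$

*Proof.* Let $Y(s)$ be the number at risk. Up to the largest observation, $(\hat F_n-F)/(1-F)$ is a martingale [6] with predictable variation
$$
\int_0^{\,\cdot}\frac{\{1-\hat F_n(s-)\}^2}{\{1-F(s)\}^3}\,\frac{dF(s)}{Y(s)}.
$$
With probability tending to one, $Y(t)\gtrsim n$. The variation at $t$ is then $O\{F(t)/n\}$, and the jumps are at most $1/Y(t)$. Lenglart's inequality gives the first assertion. For the second, choose $t$ with $F(t)=2h$, and bound $|W_{i(w)}-w|$ by $\sup_{[0,t]}|\hat F_n-F|$ plus one jump. ∎

For complete data, the Dvoretzky–Kiefer–Wolfowitz inequality gives these conclusions with $t=\infty$ and $h=1$ as well.

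**Lemma 7.2.** *In $\mathcal M_a$, the function $m$ has bounded Hölder norm of order $a$ on $[0,w_0]$. In $\mathcal E_\kappa$ with $\kappa\le1$,*
$$
\sup_{[0,w_0]}|m^{(j)}|/j!\le(cj^{1/\kappa-1})^j,\qquad j\ge1.
$$

*Proof.* Let $l=\lceil a\rceil-1$. Since $|e^{-zU}-e^{-z'U}|\le(U|z-z'|)^{a-l}$, the $l$th derivatives of $A$ and $f$ are Hölder continuous of order $a-l$, with constant $\lesssim EU^{1+a}$. On $[0,1]$, $f\gtrsim1$. The first assertion follows by differentiating (3.1) $l$ times.

For the second, fix $j$ and $z_0\le1$. Replace $A$ and $f$ by their Taylor polynomials $A_j$ and $f_j$ of degree $j$ at $z_0$. Replace $F$ by the primitive $F_j$ of $f_j$ with $F_j(z_0)=F(z_0)$. This does not change $m^{(j)}\{F(z_0)\}$.

By (7.2), the $i$th coefficients of $A_j$ and $f_j$ are at most $c(cj^{1/\kappa-1})^i$. Hence there is a complex disc about $z_0$, of radius $r\asymp j^{1-1/\kappa}$, on which $A_j$ is bounded and $|f_j-f(z_0)|\le f(z_0)/2$. On that disc $F_j$ is injective, and its image contains the disc of radius $rf(z_0)/2$ about $F(z_0)$. Apply Cauchy's inequality to $(A_j/f_j)\circ F_j^{-1}$. ∎

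The next proof is a quantitative version of the iteration used for identification in [17].

**Lemma 7.3.** *Let $\kappa>1$ and $u_n=n^{-1/25}$, and suppose that $\bar\beta-\beta_0=O_p(n^{-1/4})$. If $\varepsilon_1$ and then $\varepsilon$ are small enough, then with probability tending to one the clock is defined and*
$$
\sup_{[0,\tau]}\big(|\tilde F-F|+|\tilde f-f|\big)\le u_n,\qquad \inf_{[0,\tau+1]}f\ge u_n^{1/4}. \tag{7.3}
$$

*Proof.* All statements below hold with probability tending to one. The indices $X_i'\bar\beta$ are bounded, and their sample variance is bounded below. Only $O(n^{3/4})$ of them lie in bins with fewer than $n^{1/2}$ subjects. Thus $\theta$ is bounded away from $1$ and $\infty$.

Put $\rho=n^{-1/5}$. Let $t_*=\infty$ for complete data and $t_*=1/c_0$ for censored data. Given $\bar\beta$ and the bin memberships, the observations within a bin are i.i.d. The map $\eta\mapsto L_0(te^\eta)$ is $1$-Lipschitz. Lemma 7.1 therefore gives
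$$
\sup_{t\le t_*}|\hat S_j(t)-L_0(te^{\eta_j})|\le\rho/2,\qquad j=0,1. \tag{7.4}
$$

Let $c_1$ bound $EV^2$ over the class. Every Laplace transform $L$ of a law in the class satisfies
$$
e^{-c_1y}\le-L'(y)\le1,\qquad |L(y)-1+y|\le c_1y^2/2. \tag{7.5}
$$
The first inequality is Jensen's inequality for the size-biased law.

For censored data, (7.5) lets us choose $\varepsilon_1$ with $1-L_0(t_*e^{\eta_0})\ge2\varepsilon_1$. Then $\mathcal T\subset[0,t_*]$, and $\mathcal T$ contains all $t$ with $te^{\eta_0}\le\varepsilon_1/2$. In both sampling schemes, (7.4) shows that every transform within $\rho/2$ of $L_0$ satisfies (3.2). Hence $\tilde L$ exists.

Let $y_*=\infty$ for complete data and $y_*=\varepsilon_1/2$ for censored data. By (3.2) and (7.4), for each finite $y\le y_*$ there is $\tilde y$ with
$$
|L_0(y)-\tilde L(\tilde y)|\vee|L_0(\theta y)-\tilde L(\theta\tilde y)|\le2\rho. \tag{7.6}
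$$
Put $D(y)=|\tilde L(y)-L_0(y)|/y$, so that $D(y)\le1\wedge c_1y$. Suppose that
$$
D(y)+2\rho/y<e^{-2c_1y}. \tag{7.7}
$$
Then $|\tilde L(\tilde y)-\tilde L(y)|\le yD(y)+2\rho<\tilde L(y)-\tilde L(2y)$, so $\tilde y<2y$. By (7.5), $|\tilde y-y|\le e^{2c_1y}\{yD(y)+2\rho\}$. The second part of (7.6) now gives
$$
D(\theta y)\le e^{2c_1y}\{D(y)+4\rho/y\}. \tag{7.8}
$$

Given $y\in(\rho^{1/2},y_*]$, take a geometric sequence $y_i=\theta^iy_0$ that starts in $(\rho^{1/2}/\theta,\rho^{1/2}]$ and ends at $y$. We have
$$
D(y_0)\lesssim\rho^{1/2},\qquad \sum_iy_i\lesssim y,\qquad \sum_i\rho/y_i\lesssim\rho^{1/2}.
$$
As long as (7.7) holds at the preceding points, (7.8) yields $D(y_i)\le c\rho^{1/2}e^{cy}$. For a large constant $c_2$, the condition $c_2\rho^{1/2}e^{c_2y}<1$ makes this bound imply (7.7) at $y_i$, so the induction reaches $y$. If that condition fails, use $D(y)\le1$. In every case,
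$$
|\tilde L(y)-L_0(y)|\lesssim n^{-1/10}e^{cy},\qquad y\le y_*.
$$

Since $L_0(ze^\eta)$ is bounded and monotone in $\eta$, the empirical average of $L_0(ze^{X'\beta_0})$ is within $O_p(n^{-1/2})$ of its mean, uniformly in $z$. Replacing $\beta_0$ by $\bar\beta$ costs $O_p(n^{-1/4})$. Thus $|\tilde F(z)-F(z)|\lesssim n^{-1/10}e^{cz}$ for $z\le y_*/c$.

Both $F$ and $\tilde F$ have bounded second derivatives. Difference quotients with step $n^{-1/20}$ give $|\tilde f(z)-f(z)|\lesssim n^{-1/20}e^{cz}$ for $z\le y_*/(2c)$. Finally, $\tau\le\varepsilon\lceil\log n\rceil$ for complete data and $\tau=\varepsilon$ for censored data. These bounds and (7.1) imply (7.3) for small $\varepsilon$. ∎

**Lemma 7.4.** *Let $\kappa>1$. Every realization of the clock that satisfies (7.3) satisfies (A3) with $e_n=1/n$.*

*Proof.* The chain rule in (3.1) gives
$$
m^{(j)}\circ F=\frac{D_j}{f^{2j+1}},\qquad D_0=A,\quad D_{j+1}=fD_j'-(2j+1)f'D_j. \tag{7.9}
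$$
Each $D_j$ is a polynomial in $A$, $f$ and their derivatives, and so satisfies (7.2).

Put $J=51$, so that $N=3J$. For $z\le\tau$, (7.3) shows that the segment between $F(z)$ and $\tilde F(z)$ lies in $[0,F(\tau+1)]$. There $|m^{(J)}|\lesssim u_n^{-(2J+1)/4}$. Since $u_n^{J/2-1/4}\le1/n$, Taylor's formula yields
$$
m\circ\tilde F=\sum_{j<J}\frac{D_j(\tilde F-F)^j}{j!\,f^{2j+1}}+O(1/n)\qquad\text{on }[0,\tau].
$$
Multiply by $\tilde f^N=\sum_{i=0}^N\binom Ni f^{N-i}(\tilde f-f)^i$. The terms with $i\ge J$ are $O(u_n^{J-1/4})=O(1/n)$. Hence $\tilde f^N(m\circ\tilde F)=H+O(1/n)$, where
$$
H=\sum_{i,j<J}\binom Ni\frac1{j!}\,f^{N-i-2j-1}(\tilde f-f)^i(\tilde F-F)^jD_j.
$$
All powers of $f$ here are nonnegative, so $H$ satisfies (7.2). On $[0,\tau]$, its Taylor polynomial of degree $k$ at zero has error
$$
\lesssim(c\tau k^{1/\kappa-1})^{k+1}.
$$
Take $c\varepsilon\le1/e$. For complete data, this bound is at most $e^{-k}\le1/n$. For censored data, it is at most $k^{-(1-1/\kappa)k}=n^{-2+o(1)}$. Dividing by $\tilde f(0)^N\asymp1$ gives (A3). ∎

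We turn to the least favorable direction. Let $3/4\le\alpha<1$ and $\delta=1-\alpha$. Let $\sigma_\alpha$ be the positive stable law with Laplace transform $e^{-z^\alpha}$, whose use as a frailty goes back to [13]. Its density is [20]
$$
\frac1\pi\sum_{j\ge1}(-1)^{j+1}\frac{\Gamma(j\alpha+1)}{j!}\sin(\pi j\alpha)\,v^{-j\alpha-1}.
$$
Fix $\lambda\in(0,1)$ with $1+3\lambda<M$. Since $|\sin(\pi j\alpha)|\le\pi j\delta$ and $\Gamma(j\alpha+1)\le j!$,
$$
\sigma_\alpha(dv)\lesssim\delta v^{-1-\alpha}\,dv,\qquad v\ge1+\lambda. \tag{7.10}
$$
For $R\ge1+\lambda$, let $\nu$ be the restriction of $\sigma_\alpha$ to $(R,\infty)$. This is the part of the stable law that the tail condition excludes. For a signed measure $\omega$ with total variation $\|\omega\|$, write $\varphi_\omega(z)=\int ve^{-vz}\omega(dv)$.

**Lemma 7.5.** *(i) For every $k\ge0$, there is a signed measure $\omega$ on $k$ points of $[R,(1+\lambda)R]$ such that*
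$$
\|\omega\|\le\delta c^k,\qquad \int_0^\infty(\varphi_\nu-\varphi_\omega)^2e^{3z/2}dz\lesssim\delta^2\{(k+1)R\}^{2\delta-1}.
$$

*(ii) Let $R=1+\lambda$ and fix $\bar z>0$. For every $k\ge1$, there is a signed measure $\omega$ on $k+1$ points of $[R,R+\lambda]$ such that*
$$
\|\omega\|\le\delta(ck)^k,\qquad \int_0^{\bar z}(\varphi_\nu-\varphi_\omega)^2dz\lesssim\delta^2k^{4\delta-2}.
$$

*Proof.* (i) Put $v_j=R(1+\lambda j/k)$ and $u_j=v_j-3/4$ for $1\le j\le k$. By Müntz's formula [1], the $L_2(0,\infty)$ distance from $e^{-uz}$, $u>0$, to the span of the $e^{-u_jz}$ is
$$
(2u)^{-1/2}\prod_{j=1}^k\frac{|u-u_j|}{u+u_j}. \tag{7.11}
$$
Let $u=v-3/4$ with $v\ge R$. Then $u\wedge u_j\ge R/4$ and $u\vee u_j\le2v$, so each factor in the product is at most $e^{-R/(8v)}$.

Let $\sum_jd_je^{-u_jz}$ be the orthogonal projection of $\varphi_\nu(z)e^{3z/4}$ on this span, and give $\omega$ mass $d_j/v_j$ at $v_j$. By Minkowski's inequality and (7.10), the residual has norm
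$$
\lesssim\delta\int_R^\infty v^{-\alpha-1/2}e^{-(k+1)R/(8v)}dv\lesssim\delta\{(k+1)R\}^{1/2-\alpha}.
$$
The case $k=0$ shows that the projection has norm $\lesssim\delta R^{1/2-\alpha}$. By (7.11), the distance from $e^{-u_jz}$ to the span of the other exponentials is at least
$$
(4R)^{-1/2}\{\lambda/(4k)\}^{k-1}(j-1)!\,(k-j)!\ge R^{-1/2}c^{-k}.
$$
Hence $|d_j|\le\delta c^kR^{1-\alpha}$, which gives the bound on $\|\omega\|$.

(ii) Change variables to $y=(k/\lambda)(1-e^{-\lambda z/k})$. This maps $[0,\bar z]$ onto an interval $[0,\bar y]$ with $\bar y\asymp1$. The inverse satisfies $z(y)\ge y$, $z'(y)\asymp1$ and $|z''(y)|\lesssim1$, uniformly in $k$.

For $v\ge R$, let $g_v(y)=e^{-(v-R)z(y)}$. The Legendre operator $\mathcal Lg=\{y(\bar y-y)g'\}'$ has eigenvalues $-j(j+1)$, and $|\mathcal Lg_v|\lesssim(v+v^2y)e^{-(v-R)y}$. Thus $\|g_v\|_2\lesssim v^{-1/2}$ and $\|\mathcal Lg_v\|_2\lesssim v^{1/2}$. The distance from $g_v$ to the polynomials of degree at most $k$ is consequently $\lesssim v^{-1/2}\wedge(v^{1/2}k^{-2})$.

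Let $q$ be the projection of $e^{Rz}\varphi_\nu=\int g_v\,v\,\nu(dv)$ on these polynomials. Integrating the preceding bounds with (7.10) shows that $\|q\|_2\lesssim\delta$ and that the residual has norm $\lesssim\delta k^{1-2\alpha}$.

By the Legendre expansion, the monomial coefficients of $q$ have absolute sum at most $\delta c^k$. Expanding the powers of $y$ writes $e^{-Rz}q(y)$ as a combination of the functions $e^{-(R+j\lambda/k)z}$, $0\le j\le k$. Its coefficients have absolute sum at most $\delta(ck)^k$. This combination is the required $\varphi_\omega$. ∎

### 7.2. Proof of Theorems 4.1 and 4.2

We verify (A1)–(A5) along an arbitrary sequence in $\mathcal P$. Given $W=F(z)$, the law of $X$ is obtained by reweighting with $Ue^{-zU}/f(z)$. Uniform integrability of $U$, together with (3.1), gives (A1).

Suppose first that $\tilde F(z)=z$, so that $b=1$ and (A2) holds. In $\mathcal M_a$, Lemma 7.2 gives (A3) with $e_n=\tau^a$. In $\mathcal E_\kappa$ with $\kappa\le1$, it bounds the Taylor remainder by $(c\varepsilon)^{k+1}$, so (A3) holds with $e_n=1/n$.

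Lemma 7.1 gives $W_{i(w)}-w=O_p\{(\tau/n)^{1/2}\}$ uniformly in $w\le\tau$. This proves (A4) whenever $m$ is Lipschitz on $[0,w_0]$. The only remaining case is $a<1$, where $(\tau/n)^{a/2}\le\tau^a=e_n$ for large $n$. Assumption (A5) is immediate.

Now let $\kappa>1$. Since $\mathcal E_\kappa\subset\mathcal E_1$, the case just treated and Theorem 2.1 give $\bar\beta-\beta_0=O_p(n^{-1/2}\log n)$. Lemma 7.3 therefore applies. Condition on any realization of the first two parts of the sample for which (7.3) holds. Then (A2) holds, Lemma 7.4 gives (A3) with $e_n=1/n$, and (A5) is again immediate.

For censored data, $\tilde F(\tau)\lesssim\varepsilon$, so we may assume $\tilde F(\tau)\le w_0/2$. Lemma 7.1, or its version for complete data, gives the jump condition in (A4). It also gives $W_{i(w)}-w=O_p(n^{-1/2})$ uniformly in $w=\tilde F(z)$, $z\le\tau$.

With probability tending to one, every point between $w$ and $W_{i(w)}$ is therefore within $2u_n$ of $F(z)$. By (7.3), such a point equals $F(z')$ with $|z'-z|\le2u_n^{3/4}$. Since $f'$ is bounded, $f(z')/\tilde f(z)\to1$ uniformly. Formula (7.9) gives $|m'\{F(z')\}|\lesssim\tilde f(z)^{-3}$, and so
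$$
b(z)|m(W_{i(w)})-m(w)|=O_p\{n^{-1/2}\tilde f(z)^{N-3}\}=O_p\big(\{\tilde f(z)/n\}^{1/2}\big).
$$
This is (A4).

Theorem 2.1 now applies in all cases. For the choices of Section 3, $s_n\asymp r_n$ and $(k+1)e_n\lesssim r_n$, which proves Theorem 4.1. For the choices in Theorem 4.2, $(k+1)e_n=o_p(s_n)$ and $\dot\mu_n(\hat\beta_n)-\Sigma=o_p(1)$, which proves that theorem. ∎

### 7.3. Proof of Theorem 4.3

Fix a unit vector $\beta_*$. Put $\delta=\varepsilon_0r_n$ and $\alpha=1-\delta$, where $\varepsilon_0\in(0,1)$ is chosen last. We first select $R$ and $\omega$.

(a) For $\mathcal M_a$, take $R=n^{1/(2a+1)}$ and $\omega=0$. This is Lemma 7.5(i) with $k=0$.

(b) For $\mathcal E_\kappa$, apart from case (c), use Lemma 7.5(i) with $k=\lfloor\varepsilon_2\log n\rfloor$. Take $R=\varepsilon_2(\log n)^{1/\kappa}$ if $\kappa<\infty$, and $R=1+\lambda$ if $\kappa=\infty$. Here $\varepsilon_2$ is a small constant.

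(c) For censored data and $\kappa>1$, use Lemma 7.5(ii) with $\bar z=e^{c_0}$ and $k=\lfloor\log n/(8\log\log n)\rfloor$. Add a signed atom at $1/n$ so that $\omega$ and $\nu$ have the same total mass. This changes $\varphi_\omega$ by $o(1/n)$ uniformly.

In all cases, $\|\omega\|\le n^{-1/4}$ for large $n$. Since $\delta\log n\to0$, the relevant integral in Lemma 7.5 is $\lesssim\varepsilon_0^2/n$.

*The two laws.* Write $\omega=\omega_+-\omega_-$. Let $G_0$ be the probability measure proportional to $\sigma_\alpha-\nu+\omega_+$. Let $G_1$ be proportional to a unit mass at $1$ plus $\omega_-$. Consider (1.1) with regression parameter, baseline and frailty law
$$
(\beta_*,\ t,\ G_0)\qquad\text{and}\qquad(\alpha\beta_*,\ t^\alpha,\ G_1).
$$
The law $\sigma_\alpha$ converges weakly to the unit mass at $1$. Also, $\int_{1+\lambda}^Rv\,\sigma_\alpha(dv)\lesssim\delta R^\delta\log R\to0$ and $R\|\omega\|\to0$. Thus both normalizing constants and both means tend to one. Dividing each frailty by its mean and multiplying its baseline by that mean leaves the law of the data unchanged. After this rescaling, (C.1), (C.2) and (C.4) hold for large $n$, with $C\equiv1$ in the censored case.

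We check (C.3). In case (a), (7.10) gives
$$
\int v^{1+a}dG_0\le1+o(1)+c\delta R^{a+\delta}=1+c\varepsilon_0+o(1),
$$
which stays below $M$ for small $\varepsilon_0$. The law $G_1$ is a point mass.

When $R=1+\lambda$, both laws are supported in $(0,1+3\lambda]$. In case (b) with $\kappa<\infty$, both are supported in $(0,2R]$ and give mass at most $n^{-1/5}$ to $(1+\lambda,\infty)$. Hence, for every $j\ge1$ and small $\varepsilon_2$,
$$
(EV^j)^{1/j}\le1+\lambda+2\varepsilon_2j^{1/\kappa}\sup_{x>0}x^{1/\kappa}e^{-x/5}\le(1+2\lambda)j^{1/\kappa}.
$$
Since $1+3\lambda<M$ and the means tend to one, both rescaled laws belong to $\mathcal P$ in every case.

*Their distance.* Under either law, $Z=Te^{X'\beta_*}$ is independent of $X$. Let $p_\alpha(z)=\varphi_{\sigma_\alpha}(z)=\alpha z^{\alpha-1}e^{-z^\alpha}$. Before normalization, the two densities of $Z$ are
$$
p_0=p_\alpha-\varphi_\nu+\varphi_{\omega_+},\qquad 
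p_1=p_\alpha+\int\alpha vz^{\alpha-1}e^{-vz^\alpha}\,\omega_-(dv).
$$
We compare both with $p_*=p_\alpha+\varphi_{\omega_-}$.

On the logarithmic scale, the densities $ve^{-vz}$ and $\alpha vz^{\alpha-1}e^{-vz^\alpha}$ belong to the Gumbel location-scale family, which has finite Fisher information. Their Hellinger distance is therefore $\lesssim\delta(1+|\log v|)$. Subadditivity of the squared Hellinger distance gives
$$
\|p_1^{1/2}-p_*^{1/2}\|_2^2\lesssim\delta^2(\log n)^2\|\omega\|=o(1/n).
$$
In cases (a) and (b), the bound $p_\alpha(z)\gtrsim e^{-3z/2}$ gives
$$
\|p_0^{1/2}-p_*^{1/2}\|_2^2\le\int_0^\infty\frac{(\varphi_\nu-\varphi_\omega)^2}{p_\alpha}\,dz\lesssim\frac{\varepsilon_0^2}n.
$$
Because $\int p_1\ge1$, normalizing $p_0$ and $p_1$ at most doubles the distance between their square roots. Censoring cannot increase it.

In case (c), the functions $p_0$, $p_*$ and $p_1$ have the same integral. Given $X=x$, the variable $Z$ is censored at $e^{x'\beta_*}\le\bar z$. Under $p_*$, both the density on $[0,\bar z]$ and the censoring mass are bounded below. The censoring masses under $p_0$ and $p_*$ differ by at most $\int_0^{\bar z}|\varphi_\nu-\varphi_\omega|$. The squared Hellinger distance between these two censored laws is therefore
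$$
\lesssim\int_0^{\bar z}(\varphi_\nu-\varphi_\omega)^2dz\lesssim\frac{\varepsilon_0^2}n.
$$

In all cases, the squared Hellinger distance between the two laws of one observation is at most $\{c\varepsilon_0^2+o(1)\}/n$. For small $\varepsilon_0$, the laws of the full sample are thus within $1/2$ in total variation. Their regression parameters differ by $\delta$. Every estimator consequently makes an error of at least $\delta/2$ with probability at least $1/4$ under one of them. This proves the theorem with $x_0=\varepsilon_0/2$. ∎
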